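# One source and one sensor determine a dissipative active scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang recovered the velocity law of a subcritical active scalar equation on $\mathbb T^2$, outside an observation set, by measuring both the scalar and the velocity on that set for all sources supported in it. We show that one fixed source, and the values of the scalar at one point, determine the whole law. The same data determine the dissipation and the position of the sensor. This holds in every dimension $n\ge2$ and for every order of dissipation, up to an explicit and unavoidable gauge that is absent for laws of order less than one. On closed manifolds, the same source and observation of the scalar on a small open set determine a general nonlocal law. Observation on the source set also determines the manifold and the fractional order.

## 1. Introduction

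We study the equation
$$
\partial_t\theta+A\theta+\mathcal R\theta\cdot\nabla\theta=f,\qquad \theta|_{t=0}=0. \tag{1}
$$

### 1.1. The best previous result

Li and Wang [1] consider (1) on $\mathbb T^2$ with $A=(-\Delta)^\alpha$ and a known $\alpha\in(\frac12,1)$. Their law is $\mathcal R\theta=\nabla^\perp(K*\theta)$, where $K$ is a real integrable kernel, smooth away from $0$, with $\hat K(k)\asymp|k|^{-1}$, and $\mathcal R$ is bounded on $L^p$ for $1<p<\infty$. They prove that the map
$$
C_c^\infty(W\times(0,T))\ni f\longmapsto(\theta,\mathcal R\theta)|_{W\times(0,T)}
$$
determines $\mathcal Rh|_{W^e}$ for $h\in C_c^\infty(W^e)$, where $W^e=\mathbb T^2\setminus\overline W$. I know of no stronger result on recovering $\mathcal R$ from local data.

The restriction to $W^e$ can be removed by shrinking $W$ and using translation invariance. The real limitations lie in the data: infinitely many experiments, an open set of sensors, and direct measurement of the velocity.

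### 1.2. Results

Let $n\ge2$. A *model* is an equation (1) of one of the following two types.

**Torus models.** Here $M=\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $e_k=e^{2\pi ik\cdot x}$, $Ae_k=a(k)e_k$ and $\mathcal Re_k=m(k)e_k$. The symbol $a:\mathbb Z^n\to[0,\infty)$ is even, polynomially bounded, and tends to infinity. The symbol $m:\mathbb Z^n\to\mathbb C^n$ satisfies
$$
m(-k)=\overline{m(k)},\qquad |m(k)|^2\le C(1+a(k)).
$$
This class contains all the equations of [1] and the two-dimensional Navier–Stokes vorticity equation. It also contains the surface quasi-geostrophic (SQG) and incompressible porous media equations with dissipation $(-\Delta)^\alpha$, for any $\alpha>0$.

**Manifold models.** Here $(M,g)$ is a smooth closed connected Riemannian $n$-manifold and $A=(-\Delta_g)^\alpha$ with $0<\alpha<1$. The law $\mathcal R$ is any linear operator from real functions to real vector fields that is bounded $H^{s+\alpha}\to H^s$ for all $s\ge0$.

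In neither case is the velocity assumed to be divergence free.

Fix $T>0$ and an open ball $W\subset\mathbb R^n$. We identify a neighbourhood of $\overline W$ with an arbitrarily small open subset of $M$ by a chart. When two models live on the same manifold, we use the same chart for both. Let $\mathcal F$ be the Fréchet space of real smooth functions on $\mathbb R^n\times\mathbb R$ supported in $\overline W\times[0,T]$. For $f\in\mathcal F$, every model has a unique smooth solution for a short time (Lemma 1). Global existence is not needed.

In Section 3 we construct a dense $G_\delta$ set $\mathcal U\subset\mathcal F$ and a sequence of times $t_\nu\downarrow0$. **Both depend only on $W$ and $T$.** The set $\mathcal U$ contains nonnegative sources arbitrarily close to $0$. In both theorems, $f$ is any one element of $\mathcal U$, and $\theta_1,\theta_2$ solve the two models with this source.

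**Theorem 1.** *Consider two torus models and two points $x_1,x_2\in\mathbb T^n$. Then*
$$
\theta_1(x_1,t_\nu)=\theta_2(x_2,t_\nu)\quad\text{for all large }\nu
$$
*if and only if*
$$
x_1=x_2,\qquad A_1=A_2,\qquad \mathcal R_1-\mathcal R_2=S\nabla
$$
*for a constant real antisymmetric matrix $S$. If $m_1(k)-m_2(k)=o(|k|)$, the last condition means $\mathcal R_1=\mathcal R_2$.*

**Corollary (the setting of [1]).** *For every nonempty open $W\subset\mathbb T^2$ and every $T>0$ there is one nonnegative $f\in C_c^\infty(W\times(0,T))$ with the following property. For any $x_0\in\mathbb T^2$, the function $\theta(x_0,\cdot)$ on $(0,T)$ determines $\alpha$ and the whole operator $\mathcal R$ within the class of [1].*

**Theorem 2.** *Consider two manifold models.*

*(a) Suppose they have the same $(M,g,\alpha)$, and let $O\subset M$ be any nonempty open set, possibly disjoint from $W$. If $\theta_1(\cdot,t_\nu)=\theta_2(\cdot,t_\nu)$ on $O$ for all large $\nu$, then $\mathcal R_1=\mathcal R_2$.*

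*(b) Suppose only that $W$ is a coordinate ball in both $M_1$ and $M_2$. If $\theta_1(\cdot,t_\nu)=\theta_2(\cdot,t_\nu)$ on $W$ for all large $\nu$, then $\alpha_1=\alpha_2$. Moreover, there is an isometry $\Phi:M_1\to M_2$, equal to the identity on $W$, such that $\Phi_*\mathcal R_1(\phi\circ\Phi)=\mathcal R_2\phi$ for all $\phi\in C^\infty(M_2)$.*

Section 6 shows that several of the hypotheses are necessary. These are uniqueness theorems for exact data, and no stability estimate is claimed.

### 1.3. What is new, and related work

To my knowledge, both theorems are new even if the stated observations are given for all sources and all times. Since the velocity is not measured, the linearized data contain no information about $\mathcal R$.

Several ideas come from earlier work.

- Using the quadratic response is the higher order linearization of Kurylev, Lassas and Uhlmann [2], also used in [1].
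- For linear diffusion equations, Helin, Lassas, Ylinen and Zhang [3] and Kian, Li, Liu and Yamamoto [4] encode countably many experiments in one input by time analyticity. In particular, [3] recovers the manifold when $\mathcal R=0$.
- Generic universal inputs for finite-dimensional analytic systems go back to Sussmann [5]. Identification from one input is also studied in the recent preprints [6, 7]. The latter uses a random input and treats a semilinear elliptic equation.
- Observation at a single point appears for elliptic problems in [8, 9].
- The duality between fractional unique continuation and approximation is due to Ghosh, Salo and Uhlmann [10].

In a nonlinear equation, earlier pulses cannot be subtracted by superposition. We instead let the pulses accumulate at the *initial* time, with each pulse much larger than everything before it. This gives one deterministic source that works for all models simultaneously. It also gives the linear reconstruction formulas (9) below.

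## 2. The forward problem

Write $\|\cdot\|_s$ for the $H^s$ norm, with $\|\phi\|_s=\|(1-\Delta)^{s/2}\phi\|_{L^2}$ for functions. Operators are extended complex linearly. Every model has the following properties.

- **(P1)** $A\ge0$ is real and self-adjoint, has compact resolvent, commutes with $\Delta$, and is continuous on $C^\infty(M)$. For $\operatorname{Re}z\ge0$, $e^{-zA}$ is a contraction on every $H^s$.
- **(P2)** $\|\mathcal R\phi\|_s\le C_s\|(1+A)^{1/2}\phi\|_s$ for $s\ge0$.
- **(P3)** An eigenfunction of $A$ cannot vanish on a nonempty open set. Indeed, it is a trigonometric polynomial or a Laplace eigenfunction.

Put
$$
B(\phi,\psi)=\mathcal R\phi\cdot\nabla\psi+\mathcal R\psi\cdot\nabla\phi,\qquad
Gf(t)=\int_0^te^{-(t-s)A}f(s)\,ds .
$$
Since $\mathcal R$ has finite order, there is an even integer $\sigma>0$ such that
$$
\|B(\phi,\psi)\|_s\le C_s\|\phi\|_{s+\sigma}\|\psi\|_{s+\sigma}\qquad(s>n/2). \tag{2}
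$$
For a sensor $x_0\in M$, define the linear and the symmetric bilinear responses
$$
Lf=(Gf)(x_0,\cdot),\qquad N(f,f')=\big(GB(Gf,Gf')\big)(x_0,\cdot).
$$
Both commute with time delays. For $f\in\mathcal F$, let $[f]_{p,\tau}=\sup_{0\le t\le\tau}\|f(t)\|_{C^p(\mathbb R^n)}$.

**Lemma 1.** *For each model there are $p\in\mathbb N$ and $c,C>0$ such that the following holds for $0<\tau\le1$ and $f,f'\in\mathcal F$. On $[0,\tau]$,*
$$
|Lf|\le C[f]_{p,\tau},\qquad |N(f,f')|\le C[f]_{p,\tau}[f']_{p,\tau}.
$$
*If $[f]_{p,\tau}\le c$, then (1) has a unique smooth solution on $[0,\tau]$, and there*
$$
\big|\theta(x_0,\cdot)-Lf+\tfrac12N(f,f)\big|\le C[f]_{p,\tau}^3. \tag{3}
$$

Every $f\in\mathcal F$ vanishes to infinite order at $t=0$, so the smallness condition holds for small $\tau$.

*Proof.* Fix an even integer $s_0>n/2+1$ and let $p=s_0+2\sigma$. The first two bounds follow from (P1), (2) and Sobolev embedding.

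For even $s\ge s_0$ we use the standard transport estimate
$$
|\langle u\cdot\nabla\phi,\phi\rangle_{H^s}|\le C_s\big(\|u\|_{s_0}\|\phi\|_s+\|u\|_s\|\phi\|_{s_0}\big)\|\phi\|_s
$$
for real $u,\phi$. To obtain it, commute the differential operator $(1-\Delta)^{s/2}$ with $u\cdot\nabla$, integrate the top order term by parts, and apply the Moser estimates [15, Ch. 13, §3] to the commutator.

Take Galerkin approximations $\theta$ using the spectral projections of $\Delta$. Set $X_s=\|\theta\|_s$ and $Y_s=\|(1+A)^{1/2}\theta\|_s$. By (P2),
$$
\tfrac12(X_s^2)'+Y_s^2\le X_s^2+C_s(Y_{s_0}X_s+Y_sX_{s_0})X_s+\|f\|_sX_s .
$$
For $s=s_0$, Young's inequality gives
$$
(X_{s_0}^2)'+Y_{s_0}^2\le C(1+X_{s_0}^2)X_{s_0}^2+\|f\|_{s_0}^2 .
$$
If $c$ is small, a continuity argument gives $X_{s_0}\le1$ on $[0,\tau]$ and $\int_0^\tau Y_{s_0}^2\le C$. For every even $s\ge s_0$ we then have
$$
(X_s^2)'\le C_s(1+Y_{s_0})X_s^2+\|f\|_s^2 .
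$$
Gronwall's inequality yields
$$
\sup_{t\le\tau}\|\theta(t)\|_s\le C_s\sup_{t\le\tau}\|f(t)\|_s. \tag{4}
$$
The equation bounds the time derivatives. By Arzelà–Ascoli, a subsequence converges to a smooth solution satisfying (4).

The difference $\vartheta$ of two smooth solutions satisfies
$$
\tfrac12\tfrac{d}{dt}\|\vartheta\|_0^2+\|(1+A)^{1/2}\vartheta\|_0^2\le C\|\vartheta\|_0^2+C\|\mathcal R\vartheta\|_0\|\vartheta\|_0 .
$$
Uniqueness follows from (P2) and Gronwall's inequality.

Finally, let $w=Gf$. Then
$$
\theta-w=-\tfrac12GB(\theta,\theta),\qquad
\theta-w+\tfrac12GB(w,w)=-\tfrac12GB(\theta-w,\theta+w).
$$
By (2) and (4), the first expression is $O([f]_{p,\tau}^2)$ in $H^{s_0+\sigma}$. Hence the second is $O([f]_{p,\tau}^3)$ in $H^{s_0}$, which gives (3). ∎

Let $\Pi_\lambda$ be the spectral projection onto $\ker(A-\lambda)$. We will use uniqueness of Dirichlet series: if $\sum|c_\lambda|<\infty$, the exponents form a locally finite subset of $[0,\infty)$, and $\sum c_\lambda e^{-\lambda z}=0$ for all $z>0$, then every $c_\lambda$ is zero. To see this, let $z\to\infty$ and consider the first nonzero term.

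**Lemma 2.** *For any nonempty open $\Omega\subset M$, the span of $\{e^{-\zeta A}h:\zeta>0,\ h\in C_c^\infty(\Omega)\}$ is dense in $C^\infty(M)$.*

*Proof.* Let a distribution $U$ annihilate this set. Then $\sum_\lambda e^{-\zeta\lambda}\langle\Pi_\lambda U,h\rangle=0$ for all $\zeta>0$. The coefficients are summable by Cauchy–Schwarz, because the $\Pi_\lambda$ are mutually orthogonal in every $H^s$. Thus $\Pi_\lambda U=0$ on $\Omega$, and $\Pi_\lambda U=0$ by (P3). So $U=0$, and the Hahn–Banach theorem applies. ∎

## 3. The universal source

### 3.1. Response kernels

For $\operatorname{Re}z\ge0$ and smooth $\phi,\psi$, put
$$
V_{\phi,\psi}(z)=z\int_0^1e^{-(1-r)zA}B(e^{-rzA}\phi,e^{-rzA}\psi)\,dr .
$$
For real $t\ge0$, this is the smooth solution of
$$
(\partial_t+A)V_{\phi,\psi}=B(e^{-tA}\phi,e^{-tA}\psi),\qquad V_{\phi,\psi}(0)=0. \tag{5}
$$
For $h,h'\in C_c^\infty(W)$, define
$$
P_h(z)=(e^{-zA}h)(x_0),\qquad Q_{h,h'}(\zeta,z)=V_{e^{-\zeta A}h,\,h'}(z)(x_0).
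$$
These functions are continuous for $\operatorname{Re}z,\operatorname{Re}\zeta\ge0$ and holomorphic in the interior. By (P1) and (2), they are finite in the norms
$$
\|P\|_*=\sup\frac{|P(z)|}{1+|z|},\qquad \|Q\|_*=\sup\frac{|Q(\zeta,z)|}{(1+|\zeta|)(1+|z|)}.
$$

Let $\beta,\gamma\in C_c^\infty(0,T)$, with $\operatorname{supp}\beta$ to the left of $\operatorname{supp}\gamma$, and let $t$ lie to the right of both. Fubini's theorem gives
$$
\begin{aligned}
L(\gamma h')(t)&=\int\gamma(s')P_{h'}(t-s')\,ds',\\
N(\beta h,\gamma h')(t)&=\iint\beta(s)\gamma(s')\,Q_{h,h'}(s'-s,t-s')\,ds\,ds'.
\end{aligned}\tag{6}
$$

### 3.2. Reading a kernel value in an arbitrarily short time

By a *discrete measure* we mean a finite real linear combination of Dirac masses.

**Lemma 3.** *Let $z_0,\eta>0$, and let $J\subset(0,\infty)$ be a compact interval of positive length. There is a discrete measure $\omega$ on $J$ such that*
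$$
\Big|F(z_0)-\int F\,d\omega\Big|\le\eta\|F\|_*
$$
*for every $F$ that is continuous on $\{\operatorname{Re}z\ge0\}$, holomorphic in the interior, and satisfies $\|F\|_*<\infty$.*

*Proof.* Choose distinct points $z_1,\dots,z_q\in J\setminus\{z_0\}$ and put $E(z)=\prod_{i=1}^q\frac{z-z_i}{z+z_i}$. Then $|E|=1$ on the imaginary axis, and $E\to1$ at infinity. Also $|E(z_0)|\le\varrho^q$, where $\varrho=\max_{x\in J}\frac{|z_0-x|}{z_0+x}<1$.

Apply the residue theorem in the right half-plane to
$$
\frac{F(z)}{(1+z)^2(z-z_0)E(z)},
$$
which is $O(|z|^{-2})$ at infinity. This gives
$$
\left|\frac{F(z_0)}{(1+z_0)^2E(z_0)}+\sum_{i=1}^q\frac{F(z_i)}{(1+z_i)^2(z_i-z_0)E'(z_i)}\right|\le C(z_0)\|F\|_*,
$$
with $C(z_0)$ independent of $q$. Multiply by $(1+z_0)^2|E(z_0)|$ and take $q$ large. All the coefficients are real. ∎

**Lemma 4.** *Let $\zeta_0,z_0,\eta>0$ and $0<\tau\le T$. There are real $\beta,\gamma\in C_c^\infty(0,\tau)$ and a discrete measure $\mu$ on $(0,\tau)$ such that, for every model, every sensor and all $h,h'\in C_c^\infty(W)$,*
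$$
\Big|\int L(\gamma h')\,d\mu-P_{h'}(z_0)\Big|\le\eta\|P_{h'}\|_*,
$$
$$
\Big|\int N(\beta h,\gamma h')\,d\mu-Q_{h,h'}(\zeta_0,z_0)\Big|\le\eta\|Q_{h,h'}\|_*.
$$

*Proof.* Let $J=[\tau/8,\tau/4]$. Lemma 3, with accuracy $\eta'$, gives measures $\omega_1$ for $\zeta_0$ and $\omega_2$ for $z_0$.

The function $\int Q(\zeta,\cdot)\,d\omega_1(\zeta)-Q(\zeta_0,\cdot)$ has norm at most $\eta'\|Q\|_*$. Integration against $\omega_2$ is a functional of norm at most $1+z_0+\eta'$. Also $\|Q(\zeta_0,\cdot)\|_*\le(1+\zeta_0)\|Q\|_*$. Therefore
$$
\Big|\iint Q\,d\omega_1d\omega_2-Q(\zeta_0,z_0)\Big|\le\eta'(2+\zeta_0+z_0+\eta')\|Q\|_*.
$$
Choose $\eta'$ so that the factor on the right is at most $\eta/2$.

Let $\mu$ be the image of $\omega_2$ under $z\mapsto\tau/2+z$. Let $\beta$ be a mollification of the image of $\omega_1$ under $\zeta\mapsto\tau/2-\zeta$, and let $\gamma$ be a mollification of the Dirac mass at $\tau/2$.

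As the mollification scale tends to $0$, formula (6) shows that the two integrals in the statement tend to $\int P\,d\omega_2$ and $\iint Q\,d\omega_1d\omega_2$. By Cauchy's estimates near $J$ and $J\times J$, the convergence is uniform for $\|P\|_*\le1$ and $\|Q\|_*\le1$. So one scale works for all models, sensors and $h,h'$. ∎

### 3.3. Construction of $\mathcal U$ and $(t_\nu)$

Choose a countable set $\mathcal D\subset C_c^\infty(W;\mathbb R)$ that is dense for uniform convergence of all derivatives. A *task* is a quadruple
$$
(h,h',\zeta_0,z_0)\in\mathcal D^2\times\mathbb Q_{>0}^2.
$$
Assign a task to each integer $j\ge1$, so that every task occurs infinitely often. Put $\tau_j=2^{-j-4}\min(T,1)$ and $\delta_0=1$.

We define a block $F_j$ and a tolerance $\delta_j$ inductively. The dependence of auxiliary objects on $j$ is suppressed.

**Pulses.** Apply Lemma 4 to the $j$-th task, with $\tau=\tau_j$ and $\eta=1/j$. This gives $\beta,\gamma,\mu_j$. Write
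$$
\beta h=u_+-u_-,\qquad \gamma h'=v_+-v_-,
$$
with nonnegative $u_\pm,v_\pm\in C_c^\infty(W\times(0,\tau_j))$. This is done by adding and subtracting a large cutoff function. Set
$$
\rho_1=\rho_2=u_++v_+,\qquad \rho_3=\rho_4=u_++v_-,
$$
$$
\rho_5=\rho_6=u_-+v_+,\qquad \rho_7=\rho_8=u_-+v_-.
$$
With $N_i=N(\rho_i,\rho_i)$, every model satisfies
$$
L(\gamma h')=L\rho_2-L\rho_4,\qquad N(\beta h,\gamma h')=\tfrac12(N_2-N_4-N_6+N_8). \tag{7}
$$

**Amplitudes.** Let $\Gamma=1+\sum_{i=1}^8\|\rho_i\|_{C^j(\mathbb R^{n+1})}$. Choose $\varepsilon>0$ so that
$$
\varepsilon\,\Gamma^3(1+\|\mu_j\|_{TV})\le2^{-j}\delta_{j-1}. \tag{8}
$$
Put $\varepsilon_8=\varepsilon$, put $\varepsilon_{i-1}=\varepsilon_i^3$ for $i=8,\dots,1$, and put $\delta_j=\varepsilon_0$. With $s_i=(7+i)\tau_j$, define
$$
F_j(x,t)=\sum_{i=1}^8\varepsilon_i\rho_i(x,t-s_i).
$$
The blocks $F_j$ are nonnegative and are supported in the disjoint time intervals $(8\tau_j,16\tau_j)$. They satisfy $\|F_j\|_{C^j}\le2^{-j}\delta_{j-1}$, and the sequence $(\delta_j)$ is decreasing.

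**Sampling times.** Take all the numbers $s_i+t$, with $j\ge1$, $1\le i\le8$ and $t\in\operatorname{supp}\mu_j$. Each block contributes finitely many. They can therefore be listed as a sequence $t_\nu\downarrow0$.

**Sources.** Define the open sets
$$
\mathcal O_j=\{f\in\mathcal F:\ [f-F_j]_{j,16\tau_j}<\delta_j\}.
$$
Let $\mathcal U$ consist of those $f$ such that, for every task, $f\in\mathcal O_j$ for infinitely many $j$ assigned to that task. This is a $G_\delta$ set.

Suppose $f_0\in\mathcal F$ vanishes near $t=0$. The series
$$
f=f_0+\sum_{j\ge j_0}F_j
$$
converges in $\mathcal F$. For large $j$, on $[0,16\tau_j]$ we have $f-F_j=\sum_{j'>j}F_{j'}$, whose $C^j$ norm is at most $2^{-j}\delta_j$. Hence $f\in\mathcal O_j$ for all large $j$, so $f\in\mathcal U$.

As $j_0\to\infty$, these sources converge to $f_0$. Such $f_0$ are dense in $\mathcal F$, by a cutoff in time, because elements of $\mathcal F$ are flat at $t=0$. Thus $\mathcal U$ is dense. Taking $f_0=0$ gives arbitrarily small nonnegative elements of $\mathcal U$.

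**Proposition 5.** *Let $f\in\mathcal U$. Consider two models, possibly on different manifolds, with sensors $x_1,x_2$. If $\theta_1(x_1,t_\nu)=\theta_2(x_2,t_\nu)$ for all large $\nu$, then the two models have the same $P_h(z)$ and $Q_{h,h'}(\zeta,z)$ for all $\zeta,z\ge0$ and all $h,h'\in C_c^\infty(W;\mathbb C)$.*

*Proof.* Fix a model, a sensor and a task. Let $j\to\infty$ through the indices of that task for which $f\in\mathcal O_j$. This sequence of indices does not depend on the model. The implied constants below depend on the model but not on $j$. We may assume $j\ge p$, with $p$ as in Lemma 1.

For $1\le i\le8$, write $f=\varepsilon_i\rho_i(\cdot-s_i)+r$. On $[0,s_i+\tau_j]$, the remainder $r$ consists of $f-F_j$ and the first $i-1$ pulses of $F_j$. Hence
$$
[r]_{j,s_i+\tau_j}\le\varepsilon_{i-1}\Gamma=\varepsilon_i^3\Gamma,\qquad [f]_{j,s_i+\tau_j}\le2\varepsilon_i\Gamma .
$$
By (8), Lemma 1 applies for large $j$. It gives, uniformly for $0\le t\le\tau_j$,
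$$
y_i(t):=\varepsilon_i^{-1}\theta(x_0,s_i+t)=L\rho_i(t)-\tfrac12\varepsilon_iN_i(t)+O(\varepsilon_i^2\Gamma^3).
$$
For even $i$ we have $\rho_{i-1}=\rho_i$ and $\varepsilon_{i-1}=\varepsilon_i^3$. Since $N_i=O(\Gamma^2)$, it follows that
$$
y_i=L\rho_i+O(\varepsilon\Gamma^3),\qquad
\tilde y_i:=\frac{y_{i-1}-y_i}{\varepsilon_i}=\tfrac12N_i+O(\varepsilon\Gamma^3).
$$
After integration against $\mu_j$, these errors are $O(2^{-j})$ by (8). Combining this with (7) and Lemma 4, we obtain
$$
\begin{aligned}
P_{h'}(z_0)&=\lim_j\int(y_2-y_4)\,d\mu_j,\\
Q_{h,h'}(\zeta_0,z_0)&=\lim_j\int(\tilde y_2-\tilde y_4-\tilde y_6+\tilde y_8)\,d\mu_j .
\end{aligned}\tag{9}
$$
Each integral is a finite linear combination of the samples from block $j$, with coefficients independent of the model and the sensor. So the kernels of the two models agree on all tasks. Continuity in $(h,h',\zeta,z)$ and linearity in $h$ and $h'$ finish the proof. ∎

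We record a consequence. Suppose the two models in Proposition 5 have the same $M$, $A$ and sensor $x_0$. Put $D=\mathcal R_1-\mathcal R_2$, and define $B^D$ and $V^D$ with $D$ in place of $\mathcal R$. Since $Q$ is linear in $\mathcal R$, Proposition 5 and Lemma 2 give
$$
V^D_{\phi,h}(t)(x_0)=0\qquad\text{for all }t\ge0,\ \phi\in C^\infty(M),\ h\in C_c^\infty(W). \tag{10}
$$

## 4. Proof of Theorem 1 and the Corollary

If $S$ is antisymmetric, then $S\nabla\theta\cdot\nabla\theta=0$. This proves the "if" direction.

For the converse we use the following fact. For every finite $Z\subset\mathbb Z^n$, the map
$$
C_c^\infty(W;\mathbb C)\ni h\longmapsto(\hat h(k))_{k\in Z}\in\mathbb C^Z \tag{11}
$$
is onto. Otherwise a nonzero trigonometric polynomial would vanish on $W$.

**Step 1: the dissipation and the sensor.** By Proposition 5,
$$
\sum_ke^{-za_1(k)}\hat h(k)e_k(x_1)=\sum_ke^{-za_2(k)}\hat h(k)e_k(x_2),\qquad z>0.
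$$
Fix $k_0$ and let $\lambda=a_1(k_0)$. The set $Z=\{a_1=\lambda\}\cup\{a_2=\lambda\}$ is finite. By (11), choose $h$ with $\hat h(k_0)=1$ and $\hat h=0$ on $Z\setminus\{k_0\}$.

Comparing the coefficients of $e^{-\lambda z}$ gives $a_2(k_0)=\lambda$ and $e_{k_0}(x_1)=e_{k_0}(x_2)$. Since $k_0$ is arbitrary, $a_1=a_2=:a$ and $x_1=x_2=:x_0$.

**Step 2: the nonlinearity.** Let $d=m_1-m_2$. Then
$$
B^D(e_k,e_l)=b(k,l)e_{k+l},\qquad b(k,l)=2\pi i\,\big(d(k)\cdot l+d(l)\cdot k\big).
$$
Fix $k$. Take $\phi=e_k$ in (10) and apply the Laplace transform in $t$, using (5). For $\operatorname{Re}w>0$ this gives
$$
\sum_{l\in\mathbb Z^n}\frac{b(k,l)\,\hat h(l)\,e_{k+l}(x_0)}{\big(w+a(k+l)\big)\big(w+a(k)+a(l)\big)}=0. \tag{12}
$$
The numerators are summable, and $a(l)\to\infty$. So the series defines a meromorphic function of $w\in\mathbb C$, and this function vanishes identically.

Fix $l_0$ and put $\lambda=a(k)+a(l_0)$. The set
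$$
Z=\{l:\ a(k+l)=\lambda\ \text{ or }\ a(k)+a(l)=\lambda\}
$$
is finite and contains $l_0$. Choose $h$ with $\hat h(l_0)=1$ and $\hat h=0$ on $Z\setminus\{l_0\}$.

The sum of the terms of (12) with $l\ne l_0$ is then holomorphic near $w=-\lambda$. The term $l=l_0$ has a simple or double pole there unless $b(k,l_0)=0$. Hence
$$
d(k)\cdot l+d(l)\cdot k=0\qquad\text{for all }k,l\in\mathbb Z^n. \tag{13}
$$

**Step 3: the gauge.** Taking for $l$ the standard basis vectors in (13) shows that each component of $d(k)$ is linear in $k$. So $d(k)=2\pi iSk$ for a complex matrix $S$, that is, $D=S\nabla$. By (13), $S$ is antisymmetric. The relation $d(-k)=\overline{d(k)}$ makes $S$ real. If $d(k)=o(|k|)$, then $S=0$. ∎

**Proof of the Corollary.** Choose a ball whose closure lies in the given open set. Take a nonnegative element of $\mathcal U$ for this ball and the time $T/3$, and delay it by $T/3$. The result lies in $C_c^\infty(W\times(0,T))$.

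The equations of [1] are torus models with bounded $m$. By the uniqueness in [1, Proposition 3.1], their global solutions vanish until time $T/3$ and agree with the delayed smooth solutions of Lemma 1 for a short time afterwards. Theorem 1 therefore determines $\mathcal R$ and $a(k)=|2\pi k|^{2\alpha}$, hence also $\alpha$. ∎

## 5. Proof of Theorem 2

### 5.1. Tools

We use three known results on smooth closed connected Riemannian manifolds of dimension $n\ge2$, with $0<\alpha<1$.

**(S)** $(-\Delta_g)^\alpha$ is a classical pseudodifferential operator of order $2\alpha$ with principal symbol $|\xi|_g^{2\alpha}$ (Seeley [14]). In particular, its kernel is smooth off the diagonal.

**(U)** If $v\in C^\infty(M)$ and $v=(-\Delta_g)^\alpha v=0$ on a nonempty open set, then $v=0$. This is [11, Theorem 1.8] with $N=1$.

**(BC)** Let $W$ be a nonempty open set common to $M_1$ and $M_2$. Suppose that for every $F\in C_c^\infty(W\times(0,\infty))$, the solutions of $(\partial_t^2-\Delta_{g_i})u_i=F$ with zero Cauchy data agree on $W\times(0,\infty)$. Then there is an isometry $M_1\to M_2$ equal to the identity on $W$. This result of the boundary control method is [12, Theorem 2], in the form stated in [13, Theorem 1.1].

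Statement (U) extends to distributions $v$. To see this, let $\chi$ be an even Schwartz function with $\chi(0)=1$ and compactly supported Fourier transform. The operator $\chi(\epsilon\sqrt{-\Delta_g})$ is smoothing and commutes with $(-\Delta_g)^\alpha$. By finite speed of propagation, it enlarges supports by $O(\epsilon)$. For small $\epsilon$, (U) applied on a smaller open set gives $\chi(\epsilon\sqrt{-\Delta_g})v=0$. Now let $\epsilon\to0$.

A distribution annihilating all $h+Ah'$ with $h,h'\in C_c^\infty(\Omega)$ satisfies $v=Av=0$ on $\Omega$. Hence, for every nonempty open $\Omega$,
$$
\{h+Ah':\ h,h'\in C_c^\infty(\Omega)\}\ \text{ is dense in }C^\infty(M). \tag{14}
$$

**Lemma 6.** *Let $X$ be a smooth vector field and $\Omega\subset M$ an open set. If $\|X\cdot\nabla\phi\|_{L^2(\Omega)}\le C\|\phi\|_\alpha$ for all $\phi\in C_c^\infty(\Omega;\mathbb C)$, then $X=0$ on $\Omega$.*

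*Proof.* Take $\phi=\chi e^{i\lambda\rho}$, with $\chi\in C_c^\infty(\Omega)$ and $\rho$ real and smooth. As $\lambda\to\infty$, the left side is $\lambda\|\chi X\cdot\nabla\rho\|_0+O(1)$. By interpolation, the right side is $O(\lambda^\alpha)$. Since $\alpha<1$, we get $\chi X\cdot\nabla\rho=0$ for all $\chi$ and $\rho$. ∎

### 5.2. Proof of (a)

Write $B=B^D$ and $V=V^D$. Applying (10) at each point of $O$ gives
$$
V_{\phi,h}(t)=0\ \text{ on }O\qquad(t\ge0,\ \phi\in C^\infty(M),\ h\in C_c^\infty(W)). \tag{15}
$$
From now on we use only (15). We may therefore shrink $O$ and $W$ so that their closures are disjoint.

**Step 1: the velocity on $O$.** By (5) and (15), $B(\phi,h)=V_{\phi,h}'(0)=0$ on $O$. Since $h$ vanishes on $O$, this says that $Dh\cdot\nabla\phi=0$ on $O$ for every $\phi$. So $Dh=0$ on $O$.

Differentiating (5) gives
$$
-V_{\phi,h}''(0)=AB(\phi,h)+B(A\phi,h)+B(\phi,Ah).
$$
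The left side vanishes on $O$, and we have just shown that $B(A\phi,h)$ does too.

Now take $\phi\in C_c^\infty(O)$. Then $Dh\cdot\nabla\phi=0$ on all of $M$, so $B(\phi,h)=D\phi\cdot\nabla h$. Therefore
$$
D(Ah)\cdot\nabla\phi=-D\phi\cdot\nabla Ah-A(D\phi\cdot\nabla h)\quad\text{on }O.
$$
The function $D\phi\cdot\nabla h$ is supported in $W$. By (S), the kernel of $A$ is smooth near $\overline O\times\overline W$. So the right side has $L^2(O)$ norm at most $C_h\|D\phi\|_0\le C_h'\|\phi\|_\alpha$. Lemma 6 gives $D(Ah)=0$ on $O$.

By (14) and the continuity of $D$, we conclude that $D\psi=0$ on $O$ for every $\psi\in C^\infty(M)$.

**Step 2: the velocity everywhere.** By Step 1, $B(\phi,\psi)=0$ on $O$ for all smooth $\phi,\psi$. Then (5) and (15) give $V_{\phi,h}=AV_{\phi,h}=0$ on $O$. By (U), $V_{\phi,h}=0$ on $M$. Using (5) again,
$$
B(e^{-tA}\phi,e^{-tA}h)=0\quad\text{on }M.
$$
If $\phi$ is an eigenfunction, this says $B(\phi,e^{-tA}h)=0$. Lemma 2 then gives $B(\phi,\psi)=0$ for all smooth $\psi$. Eigenfunctions span a dense subspace of $C^\infty(M)$, so $B=0$.

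For fixed $\psi$, it follows that
$$
\|D\psi\cdot\nabla\phi\|_0=\|D\phi\cdot\nabla\psi\|_0\le C_\psi\|\phi\|_\alpha\qquad(\phi\in C^\infty(M)).
$$
Lemma 6 with $\Omega=M$ gives $D\psi=0$. ∎

### 5.3. Proof of (b)

Proposition 5, applied at each point of $W$, gives
$$
e^{-zA_1}h=e^{-zA_2}h\ \text{ on }W\qquad(z\ge0,\ h\in C_c^\infty(W)).
$$
Differentiating at $z=0$ gives $A_1h=A_2h$ on $W$. By (S), these are elliptic operators of orders $2\alpha_1$ and $2\alpha_2$. Hence $\alpha_1=\alpha_2=:\alpha$.

Uniqueness of Dirichlet series gives $\Pi_\lambda^{(1)}h=\Pi_\lambda^{(2)}h$ on $W$ for every $\lambda\ge0$. On the range of $\Pi^{(i)}_\lambda$ we have $-\Delta_{g_i}=\lambda^{1/\alpha}$. Therefore the functions
$$
\frac{\sin(t\sqrt{-\Delta_{g_i}})}{\sqrt{-\Delta_{g_i}}}\,h,\qquad i=1,2,
$$
agree on $W$ for all $t$. By Duhamel's formula, the hypothesis of (BC) holds. We obtain an isometry $\Phi$ equal to the identity on $W$.

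Pull the second model back by $\Phi$. This leaves the source and the observations on $W$ unchanged. Part (a), with $O=W$, shows that the two laws coincide. ∎

## 6. Limits of the results

Theorem 1 is an equivalence, so its gauge cannot be reduced. The gauge occurs within the class, for instance when $A=-\Delta$. Three further restrictions are also necessary.

**Not every nonzero source works.** This is so even in the class of [1], and even if $\theta$ and the velocity are observed everywhere. Use coordinates $(x,y)$ on $\mathbb T^2$ centred in $W$, and let $f\ne0$ be odd in $y$. Let $K_1$ be the SQG kernel and let $K_2=K_1+2\cos2\pi x$. Both kernels satisfy the assumptions of [1].

The SQG equation with this source is invariant under $\theta(x,y)\mapsto-\theta(x,-y)$. By uniqueness, $\theta_1$ is odd in $y$. Its Fourier coefficients at $(\pm1,0)$ therefore vanish, so $\mathcal R_2\theta_1=\mathcal R_1\theta_1$. The two models thus have the same scalar and the same velocity, although $\mathcal R_1\ne\mathcal R_2$.

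**Theorem 1 fails without dissipation.** Let $a\equiv0$ and let $m$ be bounded. The proof of Lemma 1 still gives a smooth solution, and the scalar is transported by a bounded velocity. If $x_0\notin\overline W$, then $\theta(x_0,t)=0$ for small $t$, whatever $m$ is.

**The open set in Theorem 2(a) cannot be replaced by a point.** On the round sphere $S^2$, let $Z$ generate the rotations that fix $x_0$. Compare $\mathcal R_1\theta=(\int_{S^2}\theta)\,Z$ with $\mathcal R_2=0$. Averaging over these rotations commutes with $A$, annihilates $Z\cdot\nabla\theta$, and preserves the value at $x_0$. The two averaged solutions therefore solve the same linear equation. Hence $\theta_1(x_0,t)=\theta_2(x_0,t)$ for every source.

The proof of Theorem 2 uses (U), and so it does not cover $\alpha=1$. Theorem 1 has no such restriction.

## References

1. L. Li, W. Wang, *A Calderón type inverse problem for the active scalar equations with fractional dissipation*, arXiv:2412.03868.
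2. Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).
3. T. Helin, M. Lassas, L. Ylinen, Z. Zhang, *Inverse problems for heat equation and space–time fractional diffusion equation with one measurement*, J. Differential Equations 269 (2020).
4. Y. Kian, Z. Li, Y. Liu, M. Yamamoto, *Unique determination of several coefficients in a fractional diffusion(-wave) equation by a single measurement*, arXiv:1907.02430.
5. H. J. Sussmann, *Single-input observability of continuous-time systems*, Math. Systems Theory 12 (1979).
6. N. Boullé, D. Halikias, S. E. Otto, A. Townsend, *One-shot identification of analytic systems*, arXiv:2611.30470.
7. *Inverse problems with a single random measurement*, preprint, arXiv:2612.13517.
8. M. Salo, L. Tzou, *Inverse problems for semilinear elliptic PDE with measurements at a single point*, Proc. Amer. Math. Soc. 151 (2023).
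9. B. Harrach, Y.-H. Lin, *The Calderón problem for the fractional Schrödinger equation at a single point*, arXiv:2610.36253.
10. T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020).
11. A. Feizmohammadi, K. Krupchyk, G. Uhlmann, *Calderón problem for fractional Schrödinger operators on closed Riemannian manifolds*, arXiv:2407.16866.
12. T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018).
13. T. Saksala, A. Shedlock, *An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds*, arXiv:2503.14676.
14. R. T. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967).
15. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer.
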